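\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lsl}{L^{\rm sl}}

\begin{document}
\title{Spectrum-Generating Algebra for Charged Strings\\ in Curved Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
After one period, the currents of a charged string come back changed by a Lorentz transformation. We construct the spectrum-generating algebra when the string moves in $AdS_3$ and this transformation is a boost or a null rotation, so that no free time coordinate is left. The algebra generates all physical states. It shows that the string is ghost-free for the continuous representations and for the discrete ones with $j\le k/2$, and that this bound is sharp. We also obtain no-ghost theorems for the winding sectors of the BTZ black hole, for the Lorentzian two-dimensional black hole, and for charged superstrings in $AdS_3$.
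\end{abstract}

\section{Introduction}

We study charged strings whose time direction is curved. The two ends of a charged open string glue the left- and right-moving currents by different Lorentz matrices \cite{ACNY}. The doubled current therefore obeys $J(\tau+2\pi)=MJ(\tau)$ with $M\neq1$. On a flat D2-brane with constant subcritical fields, $M\in SO(1,2)$ is a rotation, a null rotation or a boost according as $B^2-E^2$ is positive, zero or negative. We call these cases magnetic, null and electric. Since $sl(2,\R)\cong so(1,2)$, the same three cases occur in the $SL(2,\R)$ WZW model, which describes $AdS_3$. They arise for open strings between differently glued $AdS_2$ branes \cite{branes}. The electric and null cases also describe the chiral halves of closed strings winding a BTZ black hole \cite{NS,HK,Troost}.

For the flat magnetic case, Kokado, Konisi and Saito \cite{KKS} modified the usual spectrum-generating algebra (SGA) \cite{DDF}. They found no ghosts if $d=26$ and $\alpha(0)=1-\omega/2+\omega^2/2$, where $\omega$ is the cyclotron frequency. Their construction needs two free light-cone coordinates. In flat space it has been extended to superstrings \cite{KKS2}, and there are also results for boosts \cite{flatel} and null rotations \cite{LMS}. In $AdS_3$ the no-ghost theorems \cite{AdS,AN} start from a timelike free current and the unitarity of its coset \cite{DPL}. Such a current survives only when $M$ is a rotation. In the electric case, negative-norm states were reported in Ref.~\cite{NS}, and Ref.~\cite{HK} left the ghost problem aside. Ghost-free spectra were found for the principal series by modifying free-field realizations \cite{Bars,Satoh}, and the model of Ref.~\cite{Bars} was later identified with null winding sectors \cite{Troost}. The timelike current is also missing in the Lorentzian two-dimensional black hole \cite{bh}, whose cohomology without an internal theory was studied in Ref.~\cite{DN}. We know of no general no-ghost theorem for these backgrounds.

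We replace the free light-cone momentum by any self-commuting current with unit zero mode, which we call a clock. The SGA and the ghost-free conditions of Ref.~\cite{KKS} extend to every critical string with a clock. We then construct a clock in $AdS_3$ as a nonlinear function of a null current. Let the level be $k>2$ and let the ground states form a nontrivial unitary representation of spin $j$. Let $\cK$ be any unitary internal theory that makes the string critical, and put
\begin{equation}
 c_W=1+\frac{6(k-1)^2}{k-2},\qquad
 h_j=\frac k4-\frac{j(j-1)}{k-2}=\frac{(k-2j)(k-2+2j)}{4(k-2)} .
 \label{ch}
\end{equation}
With the state space of Sec.~\ref{sec:q}, we obtain the following results.
\begin{enumerate}
\item[(i)] In the electric and null cases, the physical states modulo null states are isometric to the mass-shell subspace of $V(c_W,h_j)\otimes\cK$. Here $V(c,h)$ is the irreducible Virasoro module. These states are generated by an explicit SGA.
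\item[(ii)] The string is ghost-free if $h_j\ge0$, that is, for all continuous representations and for discrete ones with $j\le k/2$. In the electric case this condition is also necessary.
\item[(iii)] The bosonic string on the Lorentzian two-dimensional black hole times $\cK$ is ghost-free if $h_j\geq0$.
\item[(iv)] The same condition is sufficient for the electric and null superstrings in $AdS_3$, in both the NS and R sectors.
\end{enumerate}

\section{Quantization of the charged string in $AdS_3$}\label{sec:q}

\subsection{Currents and states}

We write $O(\tau)=\sum_nO_ne^{-in\tau}$ and $\oint=\frac1{2\pi}\int_{-\pi}^{\pi}d\tau$, and we call $O$ Hermitian if $O_n^\dagger=O_{-n}$. The Hermitian currents $J^\pm$ and $D=J^2$ of the hyperbolic basis have the nonzero commutators
\begin{align}
 &[D_m,D_n]=\tfrac k2\,m\,\delta_{m+n,0},\qquad [D_m,J^\pm_n]=\pm iJ^\pm_{m+n},\nonumber\\
 &[J^-_m,J^+_n]=2iD_{m+n}-km\,\delta_{m+n,0}.
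 \label{cur}
\end{align}
They are primary with respect to the Sugawara operators
\begin{equation}
 \Lsl_n=\frac1{k-2}\sum_l:D_{n-l}D_l-\half\big(J^+_{n-l}J^-_l+J^-_{n-l}J^+_l\big):\,,
 \label{sug}
\end{equation}
whose central charge is $3k/(k-2)$. The space $\cK$ is a direct sum of unitary highest-weight modules, with generators $L^\cK_n$ and central charge $c_\cK=26-3k/(k-2)$.

The monodromy is introduced by spectral flow \cite{HK,Troost}. The Virasoro operators and the conserved charge $Q$ are
\begin{align}
 \text{electric:}\quad &L_n=\Lsl_n+L^\cK_n+\epsilon D_n+\tfrac k4\epsilon^2\delta_{n,0}, & Q&=D_0,\nonumber\\
 \text{null:}\quad &L_n=\Lsl_n+L^\cK_n+\epsilon J^-_n, & Q&=J^-_0 ,
 \label{L}
\end{align}
with $\epsilon$ real. In the electric case the primary fields are $e^{\mp\epsilon\tau}J^\pm(\tau)$, so $M$ is a boost of rapidity $2\pi\epsilon$. A charged string has $\epsilon\ne0$, but we allow $\epsilon=0$ for later use.

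The ground states carry a nontrivial irreducible unitary representation of the covering group. It is discrete ($j>0$), principal ($j\in\half+i\R$) or complementary ($\half<j<1$). When $J_0^-$ is diagonalized \cite{LN}, it becomes a sum of copies of $L^2(\R,dx)$, on each of which
\begin{equation}
 D_0=-i\partial_x,\qquad J^-_0=\eta e^{x},\qquad
 J^+_0=\eta\, e^{-x/2}\big[-\partial_x^2+(j-\half)^2\big]e^{-x/2},\qquad \eta=\pm1 .
\end{equation}
We treat one copy at a time and take wave functions in the dense invariant domain $C_c^\infty(\R)$. This is the counterpart of the condition $p^-\neq0$ in flat space. We act on these wave functions with the negative modes, tensor with $\cK$, and divide by the vectors orthogonal to everything. The resulting space $\cH$ has an indefinite Hermitian form.

The charge $Q$ has a continuous spectrum, and we fix its real value $q$ as one fixes the momentum in flat space. The operator $e^{itQ}$ acts on wave functions by a translation or a phase, and on oscillators by the adjoint action. Hence the integral
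\begin{equation}
 \langle\psi,\psi'\rangle_q=\langle\psi,\delta(Q-q)\psi'\rangle
 =\frac1{2\pi}\int dt\,e^{-iqt}\langle\psi,e^{itQ}\psi'\rangle
 \label{avg}
\end{equation}
converges. Let $\cH(q)$ be the quotient of $\cH$ by the radical of this form. It is the space of $\delta$-normalized states of charge $q$. In the null case it is nonzero only for $\eta q>0$. A state $\psi\in\cH(q)$ is physical if $L_n\psi=\delta_{n,0}\psi$ for $n\ge0$.

\subsection{Separation of the transverse Virasoro algebra}

We first define functions of the commuting modes $J_n^-$. On each level $J^-_0$ is the sum of $\eta e^x$ and of its adjoint action on the oscillators. The latter is nilpotent and commutes with $e^x$. So a finite Taylor series defines $f(J^-_0)$ for every $f$ that is smooth on the half-line $\eta\R_+$. In particular $J_0^-$ is invertible. Hermiticity for real $f$, and the chain rule for commutators with $D_m$ and $L_m$, hold for polynomials. They extend to smooth $f$ by approximation on compact sets, because all modes act as differential operators in $x$.

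A function of $J^-(\tau)$ is defined by expanding about $J^-_0$. Each of its modes is a sum of monomials with a fixed total mode number. The factors commute and the level is bounded below, so only finitely many monomials act on a given state.

Now put $\phi(\tau)=\log\big(\eta J^-(\tau)\big)$. The chain rule gives
\begin{equation}
 [D_m,\phi_n]=-i\delta_{m+n,0},\qquad
 [\Lsl_m,\phi_n]=m\,\delta_{m+n,0}-(m+n)\phi_{m+n}.
 \label{phi}
\end{equation}
The Hermitian modes $C_n=D_n+\frac{ik}2n\phi_n$ then satisfy
\begin{equation}
 [C_m,D_n]=0,\quad [C_m,C_n]=-\tfrac k2m\,\delta_{m+n,0},\quad
 [\Lsl_m,C_n]=-nC_{m+n}-\tfrac{ik}2m^2\delta_{m+n,0}.
 \label{C}
\end{equation}
Define
\begin{align}
 L^D_n&=\frac1k\sum_l:D_{n-l}D_l:\,,\qquad
 L^C_n=-\frac1k\sum_l:C_{n-l}C_l:+\,inC_n-\frac k4\delta_{n,0},\nonumber\\
 W_n&=\Lsl_n-L^C_n-L^D_n .
 \label{W}
\end{align}
The operators $L^D_n$ and $L^C_n$ are commuting Hermitian Virasoro generators with central charges $1$ and $1-6k$. By Eqs.~(\ref{phi}) and (\ref{C}), their sum has the same commutators as $\Lsl_m$ with $D_n$ and $C_n$. The same is true for $\phi_0$, since
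\[
 [L^C_m+L^D_m,\phi_0]=-\tfrac{2i}k(D_m-C_m)=-m\phi_m .
\]
The terms quadratic in $D$ cancel in $L^C+L^D$, so the chain rule applies to this sum as well. Hence $W_n$ commutes with $D$, $\phi$ and $J^-$. It follows that the $W_n$ form a Hermitian Virasoro algebra with central charge $3k/(k-2)-2+6k=c_W$. On ground states $C_0=D_0$, so $W_0=h_j$ there.

Algebraically, Eq.~(\ref{W}) is the inverse \cite{inv} of quantum Hamiltonian reduction \cite{BO}. We need to know that it describes the whole space $\cH$ together with its Hermitian form. Omit $\cK$ for the moment, and let $\cH'$ be generated from the ground states by $D_{-n}$, $\phi_{-n}$ and $W_{-n}$. This subspace is stable under $D_n$, $\Lsl_n$ and $J^-_n=\eta(e^\phi)_n$. Suppose it contains all levels below $N$. Then $D_{-n}$ and $J^-_{-n}$ produce no new states at level $N$. For $w$ of level $N-n$, with $n\ge1$, Eq.~(\ref{sug}) gives, modulo $\cH'$,
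\[
 0\equiv-(k-2)\Lsl_{-n}w\equiv J^+_{-n}J^-_0w+\sum_{l>0}J^+_{-n-l}J^-_lw .
\]
Since $J^-_0$ is invertible, descending induction from $n=N$ shows that $J^+_{-n}$ produces no new states either. Thus $\cH'=\cH$. All inner products in $\cH'$ are fixed by the commutators and by Hermiticity. We therefore have an isometry
\begin{equation}
 \cH\cong C^\infty_c(\R)\otimes\cF\otimes V(c_W,h_j)\otimes\cK .
 \label{dec}
\end{equation}
Here $\cF$ is the Fock space of the nonzero modes of $D$ and $\phi$, while $\phi_0=x$ and $D_0=-i\partial_x$ act on the first factor.

\section{Spectrum-generating algebra without a free light cone}

\subsection{Transverse states}\label{sec:gt}

Let $H$ be any space with a Hermitian form, a level bounded below, and Hermitian Virasoro operators with $c=26$. A mode $O_n$ lowers the level by $n$. A \emph{clock} is a Hermitian field $P(\tau)$ such that
\begin{equation}
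 [P_m,P_n]=0,\qquad [L_m,P_n]=-nP_{m+n},\qquad P_0=1 .
 \label{clock}
\end{equation}
The argument of Goddard and Thorn \cite{GT} needs only these relations. We give it in a form that allows infinite-dimensional levels.

Let $Z$ be the common kernel of the $P_n$ with $n>0$, and let $T\subset Z$ be the subspace also annihilated by the $L_n$ with $n>0$. For partitions $\lambda,\mu$ write $L_{-\lambda}=L_{-\lambda_1}L_{-\lambda_2}\cdots$ and $P_{\pm\mu}=P_{\pm\mu_1}P_{\pm\mu_2}\cdots$. For $z\in Z$ and $|\mu|\ge|\lambda|$, moving the $P$'s to the right gives
\[
 P_\mu L_{-\lambda}z=\Gamma_{\mu\lambda}z ,
\]
where $\Gamma_{\mu\lambda}$ is a number that vanishes for $|\mu|>|\lambda|$. Indeed, a term survives only if every factor of $P_\mu$ is turned into $P_0$. Each $L$ acts on one factor, so $\lambda$ must have at least as many parts as $\mu$. If the numbers of parts are equal, then $\lambda=\mu$, and $\Gamma_{\mu\mu}>0$. Thus $\Gamma$ is triangular and invertible in each degree.

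Given $\psi\neq0$, let $n$ be the largest degree for which some $P_\mu\psi$ is nonzero. These vectors lie in $Z$, so we can solve $\sum_\lambda\Gamma_{\mu\lambda}z_\lambda=P_\mu\psi$ in degree $n$. Subtracting $\sum_\lambda L_{-\lambda}z_\lambda$ from $\psi$ lowers $n$. This yields an expansion of $\psi$, which is unique because $\Gamma$ is invertible. In the same way $L_{-\lambda}^\dagger P_{-\mu}t=\Gamma_{\mu\lambda}t$ for $t\in T$ and $|\lambda|=|\mu|$, while the left side vanishes for $|\lambda|>|\mu|$. The same subtraction therefore works inside $Z$, and we obtain
\begin{equation}
 H=\bigoplus_\lambda L_{-\lambda}Z=\cS\oplus Z,\qquad Z=\bigoplus_\mu P_{-\mu}T,
 \label{basis}
\end{equation}
where $\cS=\sum_{n>0}L_{-n}H$. Since $P_{-n}Z$ is orthogonal to $Z$, the space $T$ is isometric to
\begin{equation}
 H_\perp=Z\Big/\sum_{n>0}P_{-n}Z .
\end{equation}

Let $\psi=s+z$ be physical, with $s\in\cS$ and $z\in Z$. By uniqueness of the expansion, $L_0s=s$, and we can write $s=L_{-1}a+L_{-2}b$ with $L_0a=0$ and $L_0b=-b$. Modulo $\cS$,
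\[
 L_1s\equiv2L_0a=0,\qquad (L_2+\tfrac32L_1^2)s\equiv(\tfrac c2-13)b=0 .
\]
These two operators also preserve $Z$ and annihilate $\psi$, so they annihilate $s$ and $z$ separately. They generate all positive modes. Hence $z\in T$, and $s$ is a physical state orthogonal to all physical states. We conclude that
\begin{equation}
 \{\text{physical states}\}\big/\{\text{physical states in }\cS\}\;\cong\;\{t\in H_\perp:\ L_0t=t\}
 \label{red}
\end{equation}
isometrically.

\subsection{The generating operators}

Integrating the clock gives
\begin{equation}
 X(\tau)=y+\tau+i\sum_{n\ne0}\frac{P_n}ne^{-in\tau},\qquad [L_m,X]=-ie^{im\tau}\dot X ,
 \label{X}
\end{equation}
provided that $[L_m,y]=-iP_m$. If $H$ contains no such zero mode $y$, we adjoin it. We take one copy of $H$ for each real $u$, with Virasoro operators $L_m+uP_m$, and let $e^{iry}$ shift $u$ by $r$. The original string is the copy $u=0$.

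Let $O$ be a primary field of weight $\Delta$ that commutes with $X$, and let $r$ be one of its mode numbers, possibly fractional. Then
\begin{equation}
 \widehat O_r=\oint e^{irX}P^{1-\Delta}O
 \label{O}
\end{equation}
commutes with all $L_m$, because the integrand is periodic and has weight one.

The field $W$ of Eq.~(\ref{W}) is not primary, and needs a correction. Suppose in general that $W_n$ are Hermitian Virasoro generators of central charge $c_W$, that they commute with $X$, and that $[L_m,W_n]=[W_m,W_n]$. Put $\widetilde W=W-c_W/24$, and let $S=\ddot P/P-\frac32(\dot P/P)^2$ be the Schwarzian derivative of $X$. With $\xi=-ie^{im\tau}$ we have
\[
 [L_m,\widetilde W]=\xi\,\partial_\tau\widetilde W+2\dot\xi\,\widetilde W-\tfrac{c_W}{12}\partial_\tau^3\xi,\qquad
 [L_m,S]=\xi\dot S+2\dot\xi S+\partial_\tau^3\xi .
\]
The anomalies cancel in $\widetilde W+\frac{c_W}{12}S$. Therefore
\begin{equation}
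 A_n=\oint\frac{e^{inX}}{P}\Big(\widetilde W+\frac{c_W}{12}S\Big)+\frac{c_W}{24}\delta_{n,0}
 \label{A}
\end{equation}
commutes with all $L_m$, and $A_n^\dagger=A_{-n}$. Only finitely many terms act on any state.

To find the algebra, note that for $f,g$ commuting with $W$ and with each other,
\[
 \Big[\oint f\widetilde W,\oint g\widetilde W\Big]
 =-i\oint(\dot fg-f\dot g)\widetilde W+\frac{ic_W}{12}\oint g\,\partial_\tau^3f .
\]
For $f=e^{imX}/P$ and $g=e^{inX}/P$ we have
\[
 \dot fg-f\dot g=i(m-n)\frac{e^{i(m+n)X}}P,\qquad
 \partial_\tau^3f+2S\dot f+\dot Sf=-im^3P^2e^{imX}.
\]
Integrating by parts and using $\oint Pe^{ilX}=\delta_{l,0}$, we find
\begin{equation}
 [A_m,A_n]=(m-n)A_{m+n}+\frac{c_W}{12}(m^3-m)\,\delta_{m+n,0}.
 \label{SGA}
\end{equation}

The operators $A_n$ and $\widehat O_r$ commute with $L_m$ and $P_m$, so they preserve $T$. Every $P_n$ with $n\ne0$ acts as zero on $H_\perp$. Apart from the factor $e^{iny}$ or $e^{iry}$, which maintains the mass-shell condition, the isometry $T\cong H_\perp$ therefore identifies
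\begin{equation}
 A_n\sim W_n,\qquad \widehat O_r\sim O_r .
 \label{iso}
\end{equation}
So any set of such fields that generates $H_\perp$ gives a complete SGA.

For the flat magnetic string, take $P=P^-/p^-$. Then $H_\perp$ is the transverse Fock space, and Eq.~(\ref{O}) gives the operators $A^{(\pm)}_n$ of Ref.~\cite{KKS}. The Virasoro algebra of that paper takes the standard form after $L_0\to L_0+(\omega-\omega^2)/2$. Our conditions $c=26$ and $L_0=1$ thus become $d=26$ and $\alpha(0)=1-\omega/2+\omega^2/2$.

\subsection{The clock of the charged string}\label{sec:clock}

We return to $AdS_3$. In the null case, and for $\epsilon=0$, the mode $J^-_0$ commutes with all $L_m$. Hence $P=J^-/U$ with $U=J^-_0$ is a clock.

In the electric case $[L_m,J^-_n]=-i(\epsilon-in)J^-_{m+n}$, so this choice fails. Instead we define
\begin{equation}
 U(\tau)=\sum_n\frac{\epsilon}{\epsilon-in}\,J^-_ne^{-in\tau},\qquad
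 X=\tau+\frac1\epsilon\log(\eta U),\qquad P=\dot X=\frac{J^-}U .
 \label{U}
\end{equation}
The last equality follows from $J^-=U+\dot U/\epsilon$. The function $\log(\eta U)$ is periodic, so $P_0=1$. Moreover $[L_m,U]=-i\epsilon e^{im\tau}J^-$, which gives the transformation law (\ref{X}). Thus $P$ is a clock. Here $X$ already contains its zero mode, and $A_n$ acts within $\cH$, shifting $q$ by $n/\epsilon$.

In both cases $P$ is homogeneous of degree zero in $J^-$. It therefore commutes with $e^{itQ}$ and is a series in the nonzero modes of $\phi$. Conversely, the nonzero modes of $\phi=\log P+\log(\eta U)$ are series in the $P_n$, by Eqs.~(\ref{X}) and (\ref{U}). In such a series, every monomial of positive total mode number contains a positive mode, and likewise for negative modes. Hence $Z$ is the common kernel of the $\phi_n$ with $n>0$, and $\sum P_{-n}Z=\sum\phi_{-n}Z$. Taking the kernel removes the oscillators $D_{-n}$ from Eq.~(\ref{dec}), and taking the quotient removes the $\phi_{-n}$. We are left with
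\[
 \cH_\perp\cong C^\infty_c(\R)\otimes V(c_W,h_j)\otimes\cK .
\]

Because the expansion (\ref{basis}) is unique, the space $T$ of $\cH(q)$ is the image of the space $T$ of $\cH$. On $\cH_\perp$ the charge $Q$ acts as $-i\partial_x$ or as $\eta e^x$. The form (\ref{avg}) therefore reduces the first factor to one dimension with positive norm. By Eq.~(\ref{red}), \emph{the physical states of charge $q$ modulo null states are isometric to the subspace of $V(c_W,h_j)\otimes\cK$ on which}
\begin{equation}
 W_0+L_0^\cK=
 \begin{cases}1+\frac k4(1-\epsilon^2)-\epsilon q&\text{(electric)},\\[2pt]
 1+\frac k4-\epsilon q&\text{(null)}.\end{cases}
 \label{shell}
\end{equation}
Let $B_n$ be given by Eq.~(\ref{A}) with $L^\cK$ and $c_\cK$ in place of $W$ and $c_W$. Then $A_n$ and $B_n$ are two commuting Virasoro algebras. By Eq.~(\ref{iso}) they generate all these states from the ground states tensored with the primaries of $\cK$. This proves (i).

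For $c\ge1$ the module $V(c,h)$ is positive definite exactly when $h\ge0$ \cite{KR}. Since $c_W\ge25$, the string is ghost-free if $h_j\ge0$. By Eq.~(\ref{ch}), this holds for the principal and complementary series, and for the discrete series with $j\le k/2$.

Conversely, let $h_j<0$. Then $W_{-1}|h_j\rangle$ has negative norm. So does $W_{-n}W_{-1}|h_j\rangle$ for large $n$, since its norm is $2h_j[2n(h_j+1)+c_W(n^3-n)/12]$. In the electric case with $\epsilon\neq0$, every weight solves Eq.~(\ref{shell}) for some real $q$, so ghosts appear. They also appear in the null case with $\epsilon\eta<0$, where all large weights occur. This proves (ii).

As a check, consider the three level-one states $J^-_{-1}(J^-_0)^{-1}|q\rangle$, $D_{-1}|q\rangle$ and $J^+_{-1}J^-_0|q\rangle$. Using only the current algebra, their Gram matrix is
\[
 \begin{pmatrix}0&i&2-k+2iq\\-i&k/2&i\rho\\2-k-2iq&-i\bar\rho&0\end{pmatrix},
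 \qquad \rho=(q-\tfrac i2)^2+(j-\half)^2 .
\]
Its determinant is $-2(k-2)^2h_j$ for every $q$, as Eq.~(\ref{dec}) predicts. The ghosts of Ref.~\cite{NS} do not conflict with our result. They are built from states of extremal $SL(2,\R)$ spin, with no bound on $j$. Such states are annihilated by the positive modes $\Lsl_n$, but in general not by those of Eq.~(\ref{L}).

\section{The Lorentzian two-dimensional black hole}

The black hole is obtained by gauging the spacelike current $D$ \cite{bh}. Its chiral states of real charge $q$ are the states of $\cH(q)$, with $Q=D_0$, that are annihilated by $D_n$ for $n>0$. Write $\cF_C(q)$ and $\cF_D(q')$ for the Fock spaces with $C_0=q$ and $D_0=q'$. By Eq.~(\ref{dec}), the state space and the Virasoro operators are
\begin{equation}
 \cF_C(q)\otimes\mathcal U,\qquad \mathcal U=V(c_W,h_j)\otimes\cK,\qquad L_n=L^C_n+W_n+L^\cK_n .
\end{equation}
Criticality now requires $c_\cK=27-3k/(k-2)$, so $\mathcal U$ has central charge $25+6k$. The clock has been lost together with $D$. We recover it by embedding the states in a larger space.

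The electric flow (\ref{L}) only replaces $D_0$ by $D_0+k\epsilon/2$ in $L^D_n$. Also, the clock involves only the nonzero modes of $\phi$. Choosing $\epsilon=2(q'-q)/k$, we see from Sec.~\ref{sec:clock} that $\cF_C(q)\otimes\cF_D(q')$ has a clock for all real $q$ and $q'$, and that its transverse space is one-dimensional and positive. By Eq.~(\ref{red}), its product with any unitary module of central charge $24+6k$ is ghost-free.

Let $h_j\ge0$. Then $\mathcal U$ is unitary, so it is an orthogonal sum of modules $V(25+6k,\Delta)$ with $\Delta\ge0$. The product $\cF_D(0)\otimes V(24+6k,\Delta)$ is unitary too. Its ground state therefore generates an isometric copy of $V(25+6k,\Delta)$. This gives an isometric embedding
\begin{equation}
 \cF_C(q)\otimes\mathcal U\ \hookrightarrow\ \cF_C(q)\otimes\cF_D(0)\otimes\bigoplus_\Delta V(24+6k,\Delta)
\end{equation}
that commutes with the Virasoro operators. It sends physical states to physical states, and the right side is ghost-free. This proves (iii) for every real $q$, including $q=0$.

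If $\cK$ is a free boson times a unitary theory $\cK'$, that boson can itself serve as $\cF_D(q')$. The physical states are then those of $V(c_W,h_j)\otimes\cK'$ with weight $1+k/4+(q^2-q'^2)/k$. All large weights occur, so in this case $h_j\ge0$ is also necessary.

\section{Charged superstrings}

We add three Hermitian free fermions, a null pair $\psi^\pm$ and a spacelike $\psi^D$. The level of the bosonic currents is still denoted by $k$. The internal theory is a unitary $N=1$ theory, and the total central charge is $15$. The total currents $I^a$ have level $k-2$, and the fermions transform under them in the adjoint representation. In particular $I^-=J^-+i\gamma\psi^-\psi^D$ with a real constant $\gamma$. The standard supercurrent satisfies
\[
 \{G_r,\psi^a_s\}=I^a_{r+s},\qquad [G_r,I^a_n]=-n\psi^a_{n+r}.
\]
The electric flow adds $\epsilon\psi^D_r$ to $G_r$, and $Q=I^D_0$. The null flow adds $\epsilon\psi^-_r$, and $Q=I^-_0$. From now on $G_r$ denotes the flowed operator.

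The modes of $I^-$ and $\psi^-$ supercommute, and $I^-_0-\eta e^x$ is again nilpotent on each level. We build $U$ from $I^-$ as in Sec.~\ref{sec:clock}, and put $P=I^-/U$ and $\chi=\psi^-/U$. In the electric case $[G_r,U]=-i\epsilon e^{ir\tau}\psi^-$, and in the null case $[G_r,U]=0$. Since $\psi^-(\tau)^2=0$, we obtain
\begin{equation}
 \{G_r,\chi_s\}=P_{r+s},\qquad [G_r,P_n]=-n\chi_{n+r},\qquad P_0=1 .
\end{equation}

We now include $\chi$ with $P$, and $G$ with $L$, in the definitions of $Z$, $T$ and $\cS$. The proof of Eq.~(\ref{basis}) is unchanged, with $\chi_r$ paired with $G_{-r}$. In the R sector the entries of $\Gamma$ may also contain $\chi_0$. This does not affect invertibility, because $\chi_0$ preserves $Z$ and $T$ and $\chi_0^2=0$. Decompose a physical state as $\Psi=s+z$, with $s\in\cS$ and $z\in Z$.

In the NS sector $L_0\Psi=\half\Psi$. Hence $s=G_{-1/2}a+G_{-3/2}b$ with $L_0a=0$ and $L_0b=-b$. Modulo $\cS$,
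\[
 G_{1/2}s\equiv2L_0a=0,\qquad (G_{3/2}+2L_1G_{1/2})s\equiv(\tfrac23c-10)b=0 .
\]
As before, $s$ is null and $\Psi$ has the same norm as $z$.

In the R sector the conditions are $G_n\Psi=0$ for $n\ge0$, and we follow Ref.~\cite{CG}. The physical inner product is defined by $(\Psi,G_0\Phi)=\langle\Psi,\Phi\rangle$ for $L_0\Phi=\frac58\Phi$. Since $\{G_0,\chi_0\}=1$, it equals $(\Psi,\Psi')=\langle\Psi,\chi_0\Psi'\rangle$. The operator $G_0$ preserves $\cS$ and $Z$, so $G_0s=0$. For a monomial $R$ in negative modes of $L$ and $G$, of parity $|R|$, define $\kappa(Rz')=(-1)^{|R|}R\chi_0z'$ for $z'\in Z$. Then $\{G_0,\kappa\}=1$, so
\[
 s=G_0\kappa s=G_0(L_{-1}a+G_{-1}b),
\]
where $a$ and $b$ have $L_0=-\frac38$ and hence $G_0^2=-1$. Because $G_0G_{-1}b=-2G_0L_{-1}G_0b$, we may take $b=0$. Modulo $\cS$,
\[
 L_1s\equiv(2L_0+\tfrac34)G_0a=0,\qquad G_1s\equiv(\tfrac32G_0^2+L_0+\tfrac c8)a=0 .
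\]
So $s$ and $z$ are separately physical, and $s$ is null because $\kappa s\in\cS$.

It remains to find the sign of the form on $Z$, which we do before fixing $q$. The re-expansion used in Sec.~\ref{sec:clock} shows that $Z$ is the common kernel of the positive modes of $I^-=UP$ and $\psi^-=U\chi$. Put $Y=i\gamma\psi^-\psi^D/J^-$ and
\[
 \Omega=\sum_{n>0}(D_{-n}Y_n+Y_{-n}D_n)+\half(D_0Y_0+Y_0D_0).
\]
This operator is Hermitian and preserves the level. It is nilpotent on each level, because it shifts the boost weight of the fermions by one unit. It commutes with $\psi^-$ and with $\psi^-\psi^D$, and $[i\Omega,J^-]=i\gamma\psi^-\psi^D$. Hence $e^{i\Omega}$ preserves the form, and
\begin{equation}
 e^{i\Omega}J^-e^{-i\Omega}=I^-,\qquad e^{i\Omega}\psi^-e^{-i\Omega}=\psi^- .
\end{equation}
By Eq.~(\ref{dec}), $e^{-i\Omega}Z$ consists of the states without oscillators $D_{-n}$ or $\psi^+_{-r}$. Among them, those containing $\phi_{-n}$ or $\psi^-_{-r}$ are orthogonal to all the others and to themselves. In the NS sector there remains
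\begin{equation}
 C^\infty_c(\R)\otimes V(c_W,h_j)\otimes\cF_{\psi^D}\otimes\cK ,
 \label{sT}
\end{equation}
where $\cF_{\psi^D}$ is the Fock space of $\psi^D$. This space is positive for $h_j\ge0$.

In the R sector, the space (\ref{sT}) is graded by a fermion parity $(-1)^{F'}$ and is tensored with the two-dimensional module of $\psi_0^\pm$. On $Z$ the operator $\chi_0$ equals $\psi^-_0/I^-_0$. After the conjugation it acts as $\eta e^{-x}(-1)^{F'}$ times a Hermitian operator of rank one on this last factor. The GSO projection fixes the total parity, and $\langle z,\chi_0z\rangle$ is then semidefinite. Its sign depends only on $\eta$ and on the chirality. We absorb it in the definition of the norm, as one does with the sign of $p^-$ in flat space.

Finally, $e^{itQ}$ preserves $Z$ and these nonnegative forms. Its diagonal matrix elements are therefore positive-definite functions of $t$, and their Fourier transforms (\ref{avg}) are nonnegative. The space $Z$ at charge $q$ is the image of $Z$, so (iv) follows.

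The electric flow changes only the momentum of the free superfield $(\psi^D,I^D)$. So the supersymmetric black-hole coset times one free superfield is an electric system. The result therefore also covers this coset whenever the internal theory has a flat direction, as it does for the black fivebrane.

\section{Concluding remarks}

The SGA of a charged string requires neither flat space nor a free light cone. A clock is enough, and in $AdS_3$ the logarithm (\ref{U}) supplies one. The physical states then form the module $V(c_W,h_j)\otimes\cK$, and the bound $j\le k/2$ is the statement that its highest weight is nonnegative. The operators $A_n$ differ from the space-time Virasoro generators of Ref.~\cite{GKS}, which are built from the Wakimoto coordinate $\gamma$ and have a different central charge.

At fixed charges, the physical space of a closed string is the tensor product of two chiral ones, and an orbifold projection only selects a subspace. The winding sectors of the BTZ black hole, non-extremal or extremal, are therefore ghost-free for $h_j\geq0$. This includes the principal series and the range $\half<j<\frac{k-1}2$ that make up the spectrum of Maldacena and Ooguri \cite{AdS}.

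Our statements concern free strings with real charge $q$, built on wave functions supported away from $J_0^-=0$. We have not treated states of complex charge, such as quasinormal modes, nor modular invariance or interactions.

\begin{thebibliography}{99}\small
\bibitem{ACNY} A.~Abouelsaood, C.~G.~Callan, C.~R.~Nappi and S.~A.~Yost, Nucl.\ Phys.\ B280 (1987) 599.
\bibitem{branes} C.~Bachas and M.~Petropoulos, hep-th/0012234; A.~Giveon, D.~Kutasov and A.~Schwimmer, hep-th/0106005.
\bibitem{NS} M.~Natsuume and Y.~Satoh, Int.\ J.\ Mod.\ Phys.\ A13 (1998) 1229, hep-th/9611041.
\bibitem{HK} S.~Hemming and E.~Keski-Vakkuri, hep-th/0110252.
\bibitem{Troost} J.~Troost, hep-th/0206118.
\bibitem{KKS} A.~Kokado, G.~Konisi and T.~Saito, \emph{Spectrum-Generating Algebra for Charged Strings}, hep-th/0608084; see also hep-th/0608090.
\bibitem{DDF} E.~Del Giudice, P.~Di Vecchia and S.~Fubini, Ann.\ Phys.\ 70 (1972) 378; R.~C.~Brower, Phys.\ Rev.\ D6 (1972) 1655.
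\bibitem{KKS2} A.~Kokado, G.~Konisi and T.~Saito, arXiv:0710.3126.
\bibitem{flatel} Y.~Hikida, R.~R.~Nayak and K.~L.~Panigrahi, hep-th/0508003; M.~Porrati, R.~Rahman and A.~Sagnotti, arXiv:1011.6411.
\bibitem{LMS} H.~Liu, G.~Moore and N.~Seiberg, hep-th/0204168.
\bibitem{AdS} S.~Hwang, Nucl.\ Phys.\ B354 (1991) 100; J.~M.~Evans, M.~R.~Gaberdiel and M.~J.~Perry, hep-th/9806024; J.~Maldacena and H.~Ooguri, hep-th/0001053.
\bibitem{AN} M.~Asano and M.~Natsuume, hep-th/0005002 and hep-th/0304254; A.~Pakman, hep-th/0301110 and hep-th/0304230.
\bibitem{DPL} L.~J.~Dixon, M.~E.~Peskin and J.~Lykken, Nucl.\ Phys.\ B325 (1989) 329.
\bibitem{Bars} I.~Bars, hep-th/9503205.
\bibitem{Satoh} Y.~Satoh, hep-th/9705208.
\bibitem{bh} E.~Witten, Phys.\ Rev.\ D44 (1991) 314; R.~Dijkgraaf, H.~Verlinde and E.~Verlinde, Nucl.\ Phys.\ B371 (1992) 269.
\bibitem{DN} J.~Distler and P.~Nelson, Nucl.\ Phys.\ B374 (1992) 123.
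\bibitem{LN} G.~Lindblad and B.~Nagel, Ann.\ Inst.\ H.\ Poincar\'e A13 (1970) 27.
\bibitem{inv} A.~M.~Semikhatov, hep-th/9410109; D.~Adamovi\'c, Commun.\ Math.\ Phys.\ 366 (2019) 1025.
\bibitem{BO} M.~Bershadsky and H.~Ooguri, Commun.\ Math.\ Phys.\ 126 (1989) 49.
\bibitem{GT} P.~Goddard and C.~B.~Thorn, Phys.\ Lett.\ B40 (1972) 235.
\bibitem{KR} V.~G.~Kac and A.~K.~Raina, \emph{Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras} (World Scientific, 1987).
\bibitem{CG} E.~F.~Corrigan and P.~Goddard, Nucl.\ Phys.\ B68 (1974) 189.
\bibitem{GKS} A.~Giveon, D.~Kutasov and N.~Seiberg, hep-th/9806194; L.~Eberhardt and M.~R.~Gaberdiel, arXiv:1903.00421.
\end{thebibliography}
\end{document}
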